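\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Hopf's theorem without ellipticity]{Hopf's theorem for degenerate surface
energies,\\ and its failure for a crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider immersed spheres in $\R^3$ that are in equilibrium, under a volume
constraint, for a convex anisotropic surface energy. If the energy density is smooth
and elliptic, such a sphere is known to be a Wulff shape. We ask what happens without
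ellipticity, when equilibria may have edges and corners.

We give two answers. Rigidity holds for every convex density of class $C^{1,1}$,
among all Lipschitz immersions, with no assumption on stability or on the singular
set. It fails for general convex densities: we construct an explicit polyhedral
sphere in equilibrium for a crystalline energy whose Wulff shape is a truncated
tetrahedron.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W\subset\R^3$ be a compact convex set with the origin in its interior, the
\emph{Wulff shape}, and let $\gamma(n):=\max_{z\in W}z\cdot n$ be its support
function. For $n\ne0$, the subdifferential $\partial\gamma(n)$ is the face of $W$
with outer normal $n$. Let $\Sigma$ be a closed, connected, oriented surface. We call
$X:\Sigma\to\R^3$ a \emph{Lipschitz immersion} if $\Sigma$ is covered by positively
oriented charts $x=(x_1,x_2)$, ranging over discs, in each of which
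\[
X=(x,f(x))\quad\text{with $f$ Lipschitz},
\]
up to a rotation of $\R^3$. These \emph{graph charts} form a bi-Lipschitz atlas, and
the unit normal $\nu$ is defined almost everywhere. The energy and the volume of $X$
are
\[
\mathcal E(X)=\int_\Sigma\gamma(\partial_1X\times\partial_2X)\,dx,\qquad
\mathcal V(X)=\frac13\int_\Sigma X\cdot(\partial_1X\times\partial_2X)\,dx .
\]
We say that $X$ is an \emph{equilibrium} with anisotropic mean curvature $H\in\R$ if
there is a measurable field $\xi$, with $\xi\in\partial\gamma(\nu)$ almost
everywhere, such that
\begin{equation}\label{eq:main}
\int_\Sigma\xi\cdot(\partial_1\varphi\times\partial_2X
+\partial_1X\times\partial_2\varphi)\,dx
=2H\int_\Sigma\varphi\cdot(\partial_1X\times\partial_2X)\,dx
\end{equation}
for all Lipschitz $\varphi:\Sigma\to\R^3$. One calls $\xi$ a \emph{Cahn--Hoffman
field}. If $\gamma$ is differentiable away from the origin, then
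$\xi=\nabla\gamma(\nu)$ and \eqref{eq:main} says exactly that $X$ is a critical point
of $\mathcal E-2H\mathcal V$. In general it implies, by convexity, that no variation
$X+t\varphi$ lowers this functional to first order. The boundary of $W$ is an
equilibrium, with $\xi=X$ and $H=1$.

Equilibria need not be smooth, since $\partial W$ need not be. If two smooth pieces
$\Sigma^+$ and $\Sigma^-$ meet along an edge $\Gamma$ with tangent $\tau$, then
\eqref{eq:main} becomes the two-phase problem
\begin{equation}\label{eq:twophase}
\dv_\Sigma\xi^\pm=2H\ \text{ in }\Sigma^\pm,\qquad
(\xi^+-\xi^-)\times\tau=0\ \text{ on }\Gamma .
\end{equation}
The question addressed here is whether an equilibrium of genus zero must be a copy of
$\partial W$.

When $W$ is a ball, the answer is Hopf's soap bubble theorem \cite{Ho83}. It was
extended by Y.~He and H.~Li \cite{HL09} and by M.~Koiso and B.~Palmer \cite{KP10} to
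smooth \emph{elliptic} densities, that is, to smooth Wulff shapes of positive
curvature. The same case is covered by the general uniqueness theorem of
J.~A.~G\'alvez and P.~Mira \cite{GM20}. See also \cite{GMT22} for a quasiconformal
form of Hopf's theorem, and the recent work of C.~Lu and C.~Xia \cite{LX26} on
anisotropic capillary discs. In all these proofs ellipticity is what makes the umbilic
points isolated and of negative index. It cannot be dropped lightly:
Y.~Martinez-Maure \cite{MM01} disproved Alexandrov's conjectured characterization of
the sphere, which is a degenerate elliptic statement of the same kind.

Less is known for densities that are not elliptic. For closed curves in the plane,
F.~Morgan \cite{Mo05} proved that the Wulff shape is the only equilibrium for every
norm. For piecewise smooth surfaces, Palmer \cite{Pa12} and Koiso \cite{Ko19}
characterized the Wulff shape among \emph{stable} equilibria; the second paper allows
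any convex $\gamma$ of class $C^2$. Y.~Jikumaru and Koiso \cite{JK19} took up the
uniqueness question without stability, and found counterexamples of genus zero for
nonconvex densities. To our knowledge the convex case has remained open, even for
$\gamma(n)=(n_1^4+n_2^4+n_3^4)^{1/4}$. The companion statement for embedded surfaces
of any genus was conjectured for all convex densities in \cite{DMMN18}.

\medskip

Our first result removes ellipticity altogether. We keep only the upper bound
\begin{equation}\label{eq:C11}
\gamma\in C^{1,1}(\Sph^2),
\end{equation}
which holds exactly when $W$ is an intersection of balls of one radius. This includes
all convex densities of class $C^2$, in particular the $\ell^p$ norms with
$2\le p<\infty$, and it allows $\partial W$ to have infinitely many edges and corners.

\begin{theorem}\label{t:hopf}
Assume \eqref{eq:C11}, and let $X:\Sph^2\to\R^3$ be a Lipschitz immersion which is an
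equilibrium. Then $H\ne0$ and $X$ is a homeomorphism onto a translate of
$H^{-1}\partial W$.
\end{theorem}

The proof gives a regularity statement, and a count of umbilic points, in every genus.

\begin{theorem}\label{t:genus}
Assume \eqref{eq:C11}, and let $X:\Sigma\to\R^3$ be a Lipschitz immersion which is an
equilibrium, with $\Sigma$ of genus $g\ge1$. Then $H\neq0$, the field $\xi$ has a
continuous representative, and $HX-\xi$ is locally injective outside a set of at most
$4g-4$ points.
\end{theorem}

In view of Theorem \ref{t:hopf} and of Morgan's theorem, one might expect convexity
alone to suffice. Our last result shows that it does not.

\begin{theorem}\label{t:crystal}
There are a truncated regular tetrahedron $W$ and a piecewise linear Lipschitz
immersion $X:\Sph^2\to\R^3$ which is an equilibrium with $H=1$, and whose image is not
the boundary of a convex body.
\end{theorem}

The example has self-intersections, so it does not bear on the conjecture in
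\cite{DMMN18}. Its density is not even. We do not decide whether Theorem \ref{t:hopf}
holds for densities that are only of class $C^1$.

The plan of the proof of Theorem \ref{t:hopf} is taken from the work of A.~Bisterzo
and S.~Sakaguchi \cite{BS26} on two-phase overdetermined problems in $\Sph^2$, which
builds on \cite{EM19,GM20}. They compare the solution in each phase with a family of
explicit candidates and record the discrepancy in a trace-free form $Q$. Their idea is
to use the transmission condition to carry $Q$, together with its factorization
through a holomorphic function, across the interface. The Poincar\'e--Hopf theorem can
then be applied once, on the whole sphere. We use this idea, but none of the
statements of \cite{BS26}.

Three changes are needed. First, the set where our equation degenerates need not be a
curve, and $Q$ need not be continuous across it. We therefore glue a \emph{primitive}
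of $Q$, the centre of the tangent candidate, which satisfies the transmission
condition in \eqref{eq:twophase}. Second, the similarity principle is not available,
and we use instead the theorem of T.~Iwaniec and V.~\v Sver\'ak \cite{IS93} on maps of
integrable distortion. The main point is that the distortion is integrable however
degenerate $\gamma$ may be, because $H\neq0$ (Lemma \ref{l:distortion}). Third, the
eigendirections of $Q$ are only measurable, so we compute indices with short chords in
place of tangent vectors.

\medskip

\noindent\textbf{Structure of the paper.} Theorems \ref{t:hopf} and \ref{t:genus} are
proved together in Section \ref{s:hopf}. Section \ref{s:crystal}, which is independent
of it, describes the polyhedron of Theorem \ref{t:crystal} and its Cahn--Hoffman
field. The results that we quote from real and complex analysis are stated in the
Appendix.

\section{Proofs of Theorems \ref{t:hopf} and \ref{t:genus}}\label{s:hopf}

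In this section \eqref{eq:C11} holds and $X:\Sigma\to\R^3$ is an equilibrium of genus
$g\ge0$. The choice $\varphi=X$ in \eqref{eq:main} gives
$\mathcal E(X)=3H\mathcal V(X)$, so $H\ne0$. The map $HX$ is a Lipschitz immersion
with the same $\nu$ and $\xi$, and it solves \eqref{eq:main} with $1$ in place of $H$.
Hence we assume $H=1$.

\subsection{The class of candidate solutions}

The candidates are the translates $c+\partial W$, $c\in\R^3$. At almost every point of
$\Sigma$, exactly one of them passes through $X$ with $\nu$ as an outer normal, namely
the one whose centre $c$ is
\[
Y:=X-\xi .
\]

Fix a graph chart on a disc $D$, rotating $W$ together with $X$, and let $L$ be the
Lipschitz constant of $f$. Fix a Borel representative $p$ of $\nabla f$ with
$|p|\le L$ everywhere. Set
\[
F(q):=\gamma(-q,1)+\big((|q|-L)_+\big)^2,\qquad q\in\R^2 .
\]
The last term vanishes, with its gradient, for $|q|\le L$; it only serves to make the
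Legendre transform $G$ of $F$ finite on $\R^2$. The function $F$ is convex, and
$\nabla F$ is Lipschitz with some constant $\Lambda$. Therefore
\begin{equation}\label{eq:coco}
|\nabla F(q)-\nabla F(q')|^2\le\Lambda\,(\nabla F(q)-\nabla F(q'))\cdot(q-q')
\qquad\text{for all }q,q'.
\end{equation}
Put $\sigma:=\nabla F(p)$. Then
\begin{equation}\label{eq:dual}
p\in\partial G(\sigma)\quad\text{and}\quad G(\sigma)=p\cdot\sigma-F(p)
\qquad\text{everywhere in }D .
\end{equation}
We have $\xi=\nabla\gamma(-p,1)$ and $\xi\cdot(-p,1)=F(p)$, so
$\xi=(-\sigma,-G(\sigma))$. Thus
\[
Y=(y,Y_3),\qquad y:=x+\sigma,\qquad Y_3:=f+G(\sigma).
\]
Finally, \eqref{eq:main} with $\varphi=\zeta e_3$ and $\zeta\in C_c^\infty(D)$ reads
\begin{equation}\label{eq:div}
\dv\sigma=-2\qquad\text{in the sense of distributions.}
\end{equation}
The object that measures the distance from the candidates is the $2\times2$ matrix
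\[
Q:=Dy=I+D\sigma .
\]

\subsection{The form $Q$ across the singular set}

We first show that $Q$ is a function: it has no singular part on the edges of the
surface. The argument is the usual difference quotient estimate for the stress;
compare \cite{CM02}. For $e\in\{e_1,e_2\}$ we write
$\delta_hu(x):=(u(x+he)-u(x))/h$.

\begin{lemma}\label{l:sobolev}
For every compact $C\subset D$, the integrals of the nonnegative functions
$\delta_h\sigma\cdot\delta_hp$ over $C$ remain bounded as $h\to0$. Moreover
$Y\in W^{1,2}_{\rm loc}(D)$, and almost everywhere
\begin{equation}\label{eq:parallel}
\tr Q=0,\qquad dY_3=p\cdot dy .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:div}, $\dv\delta_h\sigma=0$. Testing with $\zeta^2\delta_hf$, where
$\zeta\in C_c^\infty(D)$, and using \eqref{eq:coco}, we get
\[
\frac1\Lambda\int\zeta^2|\delta_h\sigma|^2
\le\int\zeta^2\,\delta_h\sigma\cdot\delta_hp
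=-2\int\zeta\,\delta_hf\;\delta_h\sigma\cdot\nabla\zeta
\le2L\|\nabla\zeta\|_{2}\,\|\zeta\,\delta_h\sigma\|_{2}.
\]
This gives the first claim and $\sigma\in W^{1,2}_{\rm loc}$. Since $\sigma$ is
bounded and $G$ is locally Lipschitz, also $G(\sigma)\in W^{1,2}_{\rm loc}$. The
identity $\tr Q=0$ is \eqref{eq:div}. By \eqref{eq:dual},
\[
G(\sigma(x+he))-G(\sigma(x))\ge p(x)\cdot(\sigma(x+he)-\sigma(x)).
\]
Dividing by $h$ and letting $h\to0$ from either side, we find
$\partial_e(G(\sigma))=p\cdot\partial_e\sigma$. Together with $df=p\cdot dx$, this is
the second identity in \eqref{eq:parallel}.
\end{proof}

Let $E:=\{x\in D:\det D\sigma(x)\ne0\}$. On this set $Q$ is self-adjoint for a
suitable measurable metric.

\begin{lemma}\label{l:symmetric}
For almost every $x\in E$ there is a symmetric matrix $M(x)\ge\Lambda^{-1}I$ such
that $MQ$ is symmetric. The function
\[
m:=\tr(D\sigma^TM\,D\sigma)\ \text{ on }E,\qquad m:=0\ \text{ on }D\setminus E,
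\]
belongs to $L^1_{\rm loc}(D)$.
\end{lemma}

\begin{proof}
Let $N\subset\R^2$ be a null set outside which $G$ is twice differentiable in the
sense of Theorem \ref{a:alex}. By Theorem \ref{a:sobolev}(ii), $\sigma(x)\notin N$
for almost every $x\in E$. At such a point put $M(x):=D^2G(\sigma(x))$. As
$\partial G$ is the inverse of $\nabla F$, \eqref{eq:coco} gives
$M\ge\Lambda^{-1}I$. By \eqref{eq:dual}, for all $x'\in D$,
\begin{equation}\label{eq:expansion}
\big|p(x')-p(x)-M(x)(\sigma(x')-\sigma(x))\big|
\le\omega_x\big(|\sigma(x')-\sigma(x)|\big)\,|\sigma(x')-\sigma(x)|,
\end{equation}
where $\omega_x(s)\to0$ as $s\to0$. Since $p$ is bounded, we can take $\omega_x$
bounded.

For $z$ in the unit disc set
\[
\sigma_r(z):=\frac{\sigma(x+rz)-\sigma(x)}r,\qquad
p_r(z):=\frac{p(x+rz)-p(x)}r .
\]
By Theorem \ref{a:sobolev}(i) we may assume that $\sigma_r\to D\sigma(x)z$ in $L^1$
as $r\to0$. Then $\omega_x(r|\sigma_r|)|\sigma_r|$ is uniformly integrable and tends
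to zero in measure. So \eqref{eq:expansion} gives $p_r\to M(x)D\sigma(x)z$ in $L^1$.
Each $p_r$ is a gradient, hence so is the limit. Thus $MD\sigma$ is symmetric, and so
is $MQ=M+MD\sigma$.

Choose $h_k\to0$ such that $\delta_{h_k}\sigma\to\partial_e\sigma$ almost everywhere.
By \eqref{eq:expansion}, $\delta_{h_k}p\to M\partial_e\sigma$ almost everywhere in
$E$. Fatou's lemma and Lemma \ref{l:sobolev} give, for compact $C\subset D$,
\[
\int_{C\cap E}\partial_e\sigma\cdot M\partial_e\sigma
\le\liminf_{k\to\infty}\int_C\delta_{h_k}\sigma\cdot\delta_{h_k}p<\infty .
\]
It remains to sum over $e=e_1,e_2$.
\end{proof}

The next lemma takes the place of ellipticity. Where $D\sigma$ is almost singular,
$\det Q$ is close to $-1$. Elsewhere, $m$ controls the eccentricity of $M$. We write
$\|\cdot\|$ for the operator norm.

\begin{lemma}\label{l:distortion}
The function $K:=1+4\|Q\|^2+4\Lambda m$ belongs to $L^1_{\rm loc}(D)$, and
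\[
\|Q\|^2\le-K\det Q\qquad\text{almost everywhere in }D .
\]
\end{lemma}

\begin{proof}
The integrability follows from Lemmas \ref{l:sobolev} and \ref{l:symmetric}. Outside
$E$ we have $0=\det(Q-I)=\det Q+1$, and the inequality is clear.

On $E$ the matrix $S:=M^{1/2}QM^{-1/2}$ is symmetric and trace-free. Let $\pm\kappa$,
with $\kappa\ge0$, be its eigenvalues, so that $\det Q=-\kappa^2$. If $\kappa\ge1/2$,
then $\|Q\|^2\le4\|Q\|^2\kappa^2$. If $\kappa<1/2$, then $(S-I)^2\ge I/4$, so
\[
m=\tr\big(M^{1/2}(S-I)^2M^{1/2}\big)\ge\tfrac14\tr M .
\]
In this case
$\|Q\|^2\le\kappa^2\|M\|\,\|M^{-1}\|\le\kappa^2\Lambda\tr M\le4\Lambda m\,\kappa^2$.
\end{proof}

From now on we identify $\R^2$ with $\C$, and we only use graph charts which extend to
a larger disc.

\begin{proposition}\label{p:dichotomy}
The maps $Y$ and $\xi$ have continuous representatives on $\Sigma$, and exactly one of
the following holds.
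\begin{itemize}
\item[(i)] $Y$ is constant.
\item[(ii)] Near each point $a$ of each graph chart,
\begin{equation}\label{eq:normalform}
y(x)-y(a)=\overline{h(x)}^{\,d},
\end{equation}
where $d=d(a)\ge1$ is an integer and $h$ is an orientation preserving local
homeomorphism with $h(a)=0$. Each chart contains only finitely many points with
$d\ge2$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{l:distortion}, Theorem \ref{a:IS} applies to $\bar y$ on a disc
containing $\overline D$. Hence $\bar y$ is continuous and equals $\Phi\circ h_0$,
with $h_0$ a homeomorphism and $\Phi$ holomorphic. It follows that $\sigma$, $\xi$ and
$Y$ are continuous.

If $\Phi$ is constant, then $Y$ is constant in the chart by \eqref{eq:parallel}. In
any overlapping chart the corresponding holomorphic function is then constant on an
open set, hence constant. Since $\Sigma$ is connected, (i) holds.

Otherwise $\Phi$ is nonconstant in every chart. If $h_0$ reversed orientation, Theorem
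\ref{a:change} would give $\det Q\ge0$ on an open set where $y$ is injective. By Lemma
\ref{l:distortion}, $Q$ would vanish there, which is absurd. Now (ii) follows from the
local normal form of $\Phi$.
\end{proof}

\subsection{The index count}

In this subsection we assume (ii). Given a graph chart, let $\mathcal N\subset\R^3$ be
the closed convex hull of the essential range of $(-p,1)$. Call the chart \emph{small}
if
\[
n\cdot\xi(x)>0\qquad\text{for all }n\in\mathcal N\text{ and all }x\in D .
\]
We have $(-p,1)\cdot\xi=\gamma(-p,1)\ge\min_{\Sph^2}\gamma>0$ almost everywhere. As
$p$ is bounded and $\xi$ is continuous, every point of $\Sigma$ lies in a small chart.

\begin{lemma}\label{l:chords}
Let $a$ be a point of a small chart with $d(a)=1$. Then $a$ has a neighbourhood $U$
with the following property. If $x,x'\in U$ are distinct and $e$ lies on the segment
from $e_3$ to $\xi(x)$, then $e\neq0$, and neither $X(x')-X(x)$ nor $Y(x')-Y(x)$ is a
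multiple of $e$.
\end{lemma}

\begin{proof}
Choose $U$ so that $y$ maps it homeomorphically onto a disc $D'$. Both chords are then
nonzero. Since $n\cdot e>0$ for every $n\in\mathcal N$, it suffices to show that each
chord is orthogonal to some element of $\mathcal N$. For $X$ this follows by
mollifying $f$ and applying the mean value theorem.

For $Y$, consider the continuous function $k:=Y_3\circ(y|_U)^{-1}$ on $D'$, and let
$\zeta\in C_c^\infty(D')$. We use Theorem \ref{a:change}, the inequality
$\det Q\le0$, an integration by parts, and \eqref{eq:parallel}:
\[
\int_{D'}k\,\partial_1\zeta
=-\int_UY_3\,d(\zeta\circ y)\wedge dy_2
=\int_U\zeta(y)\,dY_3\wedge dy_2
=-\int_U\zeta(y)\,p_1\,|\det Q|\,dx .
\]
The integration by parts is allowed because all the functions are continuous and of
class $W^{1,2}$, and $\zeta\circ y$ has compact support in $U$. The same computation
applies to $\partial_2\zeta$. Hence
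\[
-\int_{D'}k\,\nabla\zeta=\int_U p\,\zeta(y)\,|\det Q|\,dx,\qquad
\int_{D'}\zeta=\int_U\zeta(y)\,|\det Q|\,dx .
\]
So the gradient of a mollification $k_\varepsilon$ of $k$ is an average of values of
$p$, that is, $(-\nabla k_\varepsilon,1)\in\mathcal N$. The mean value theorem in
$D'$ and the compactness of $\mathcal N$ give the claim as $\varepsilon\to0$.
\end{proof}

Cover $\Sigma$ by finitely many small charts. Let $B$ be the finite set of points at
which $d\ge2$ in at least one of them. To each $a\in\Sigma$ we assign a chart of the
cover containing $a$, with $d\ge2$ if $a\in B$, and we let $d_a$ be the value of
$d(a)$ in that chart.

\begin{proposition}\label{p:index}
If \emph{(ii)} holds, then $\sum_{a\in B}(d_a-1)=4g-4$.
\end{proposition}

\begin{proof}
Give $\Sigma$ a smooth structure and a metric. Let $V$ be the gradient of a Morse
function and let $\phi_t$ be its flow. For $t>0$ the fixed points of $\phi_t$ are the
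zeros of $V$. Let $Z$ be the union of $B$ with these zeros. For $a\in Z$, let $i_a$ be
the index of $V$ at $a$, with $i_a=0$ if $V(a)\ne0$. Around the points $a\in Z$ choose
disjoint closed discs $D_a$ in the assigned charts, so small that
\eqref{eq:normalform} holds near $D_a$ with $h$ injective. Let $\Sigma_0$ be the
complement of their interiors.

Let $\pi_e$ be the orthogonal projection onto the plane $e^\perp$, oriented by $e$.
The quotient of two nonzero vectors of an oriented Euclidean plane is a well defined
nonzero complex number. By Lemma \ref{l:chords} and the compactness of $\Sigma_0$, for
small $t>0$ the formula
\[
\Theta(x):=\frac{\pi_{\xi(x)}\big(Y(\phi_tx)-Y(x)\big)}
{\pi_{\xi(x)}\big(X(\phi_tx)-X(x)\big)}
\]
defines a continuous map $\Theta:\Sigma_0\to\C\setminus\{0\}$. Consequently its
winding numbers $w_a$ along the positively oriented circles $\partial D_a$ add up to
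zero.

Fix $a\in Z$ and work in its chart. Every point of $\partial D_a$ has $d=1$. So, for
small $t$, Lemma \ref{l:chords} allows us to move the direction of projection linearly
from $\xi(x)$ to $e_3$. Thus $\Theta|_{\partial D_a}$ is homotopic in
$\C\setminus\{0\}$ to
\[
\frac{y(\phi_tx)-y(x)}{\phi_tx-x}
=\frac{\overline{h(\phi_tx)-h(x)}}{\phi_tx-x}\cdot
\overline{\sum_{j=0}^{d_a-1}h(\phi_tx)^j\,h(x)^{d_a-1-j}} .
\]
The winding numbers of $\phi_tx-x$ and of $h(\phi_tx)-h(x)$ both compute the fixed
point index of $\phi_t$ in $D_a$, in the topological charts $x$ and $h$ respectively.
Hence both equal $i_a$. As $t\to0$ the sum converges uniformly on $\partial D_a$ to
$d_ah^{d_a-1}$, which has winding number $d_a-1$. Therefore, for small $t$,
\[
w_a=-2i_a-(d_a-1).
\]
By the Poincar\'e--Hopf theorem $\sum_ai_a=2-2g$, and $\sum_aw_a=0$ is the claim.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:hopf} and \ref{t:genus}]
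We have seen that $H\neq0$ and that $\xi$ is continuous. If $Y\equiv c$, then
$X=c+\xi$ is a locally injective continuous map of $\Sigma$ into the topological
sphere $c+\partial W$. By invariance of domain and compactness it is a covering map,
hence a homeomorphism.

If $g=0$, Proposition \ref{p:index} rules out (ii), because its left-hand side is
nonnegative. So $Y$ is constant, and Theorem \ref{t:hopf} follows. If $g\ge1$, then
$Y$ cannot be constant. So (ii) holds, $B$ has at most $4g-4$ points, and $Y$ is
locally injective outside $B$.
\end{proof}

\section{Proof of Theorem \ref{t:crystal}}\label{s:crystal}

The example is modelled on the minimal sphere with four planar ends found by
R.~Bryant \cite{Br84}. We build a polyhedral analogue of it out of twelve pentagons,
and we let each of the four ends lie in a facet of a separate copy of $W$.

\subsection{The crystal and the surface}

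For $s\in\R$ let $\Pi_s:=\{x\in\R^4:x_1+x_2+x_3+x_4=s\}$. We identify each $\Pi_s$
with $\Pi_0\cong\R^3$ by orthogonal projection. The crystal is
\[
W:=\{\xi\in\Pi_{43}:\ 0\le\xi_m\le26\ \text{ for }m=1,\dots,4\}.
\]
It has four hexagonal facets $\{\xi_j=0\}$, with outer normals $-\nabla x_j$, and four
triangular facets $\{\xi_l=26\}$, with outer normals $\nabla x_l$.

The surface will lie in $\Pi_3$. Below, $(i,j,k,l)$ always denotes a permutation of
$(1,2,3,4)$. Define $a_{ij}=a_{ji}$ by
\[
a_{12}=a_{34}=-2,\qquad a_{13}=a_{14}=a_{23}=a_{24}=2 .
\]
A point of $\Pi_3$ is determined by three of its coordinates, so we may define
$4+12+12$ vertices by
\begin{align*}
A_i&:\quad x_j=a_{ij},\quad x_k=a_{ik},\quad x_l=a_{il};\\
B_{il}&:\quad x_j=a_{ij},\quad x_k=a_{ik},\quad x_l=0;\\
C_{lk}&:\quad x_i=a_{ij},\quad x_j=a_{ij},\quad x_l=0 .
\end{align*}

Let $P_{ij}$ be the pentagon in the plane $\{x_j=a_{ij}\}$ with consecutive vertices
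\begin{equation}\label{eq:pentagon}
A_i,\ B_{il},\ C_{lk},\ C_{kl},\ B_{ik}.
\end{equation}
In the coordinates $(u,v)=(x_k,x_l)$, and up to exchanging $k$ and $l$, these are
\begin{align*}
\text{type I }(a_{ij}=-2)&:\quad(2,2),\ (2,0),\ (7,0),\ (0,7),\ (0,2);\\
\text{type II }(a_{ik}=-2)&:\quad(-2,2),\ (-2,0),\ (-1,0),\ (0,-1),\ (0,2).
\end{align*}
Both are simple polygons, listed counterclockwise. Each has a single reflex angle, at
$(2,2)$ and at $(-1,0)$ respectively.

Let $Z_l$ be the hexagon in the plane $\{x_l=0\}$ with consecutive vertices
\begin{equation}\label{eq:hexagon}
B_{il},\ C_{lk},\ B_{jl},\ C_{li},\ B_{kl},\ C_{lj}.
\end{equation}
If $i$ is the index with $a_{il}=-2$, then in the coordinates $(u,v)=(x_i,x_j)$ these
are
\begin{equation}\label{eq:hole}
(-1,2),\ (2,2),\ (2,3),\ (7,-2),\ (2,-2),\ (2,-1).
\end{equation}
This is a simple polygon, listed clockwise, with reflex angles at $(2,2)$ and $(2,-1)$
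only. With the same $i$, let $t^l\in\R^4$ have coordinates $t^l_i=8$,
$t^l_j=t^l_k=3$ and $t^l_l=26$. The translate $W_l:=W-t^l$ lies in $\Pi_3$ and has the
triangular facet
\[
\{x_l=0,\ x_i\ge-8,\ x_j\ge-3,\ x_k\ge-3\},
\]
which contains $Z_l$ in its interior. Let $T_l$ be this facet with the interior of
$Z_l$ removed.

Glue the twelve pentagons and the four hexagons abstractly, along the sides that have
the same labels. Each side belongs to two polygons, and the polygons around the
vertices are
\begin{equation}\label{eq:stars}
A_i:\ P_{ij},P_{ik},P_{il};\qquad
B_{il}:\ P_{ij},P_{ik},Z_l;\qquad
C_{lk}:\ P_{ij},P_{ji},Z_l .
\end{equation}
We obtain a connected closed surface with $28$ vertices, $42$ edges and $16$ faces,
that is, a sphere. Now replace each disc $Z_l$ by the disc
$\partial W_l\setminus\operatorname{int}Z_l$, which has the same boundary. The result
is again a sphere $\Sigma$, with a natural piecewise linear map $X:\Sigma\to\Pi_3$.

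\begin{lemma}\label{l:immersion}
Orient $P_{ij}$ by the normal $-\nabla x_j$, and $\partial W_l$ by its outer normal.
These choices define an orientation of $\Sigma$, and $X$ is a Lipschitz immersion.
\end{lemma}

\begin{proof}
Orient $\Pi_3$ by $\Omega:=-dx_2\wedge dx_3\wedge dx_4$, and let $\varepsilon$ be the
sign of $(i,j,k,l)$. Since $\sum_m dx_m=0$,
\[
-dx_j\wedge dx_k\wedge dx_l=\varepsilon\,\Omega,\qquad
dx_l\wedge dx_i\wedge dx_j=-\varepsilon\,\Omega .
\]
The list \eqref{eq:pentagon} is counterclockwise in $(x_k,x_l)$, and the list
\eqref{eq:hexagon} is clockwise in $(x_i,x_j)$. This holds for every labelling, since
a transposition of the free indices reverses both the list and the orientation of the
coordinates. Hence the boundary orientation of $P_{ij}$ is $\varepsilon$ times
\eqref{eq:pentagon}, and that of $T_l$ along $\partial Z_l$ is $-\varepsilon$ times
\eqref{eq:hexagon}. The sides $A_iB_{il}$, $B_{il}C_{lk}$ and $C_{lk}C_{kl}$ thus
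receive the sign $\varepsilon$ from $P_{ij}$. They receive the sign $-\varepsilon$
from $P_{ik}$, $T_l$ and $P_{ji}$ respectively. The two other sides of $P_{ij}$ are
treated by exchanging $k$ and $l$. So the orientations agree.

Adjacent faces are never coplanar, so $X$ is a Lipschitz graph near each interior
point of an edge. The same is true near the vertices of the convex bodies $W_l$. At a
vertex in \eqref{eq:stars}, with $T_l$ now in place of $Z_l$, the three faces have
linearly independent normals. Exactly one of them has a reflex angle there:
\begin{itemize}
\item at $A_i$, the pentagon of type I;
\item at $B_{il}$, and at $C_{lk}$ when $a_{ij}=-2$, the face $T_l$;
\item at $C_{lk}$ when $a_{ij}=2$, the pentagon $P_{ij}$ if $a_{ik}=-2$, and the
pentagon $P_{ji}$ if $a_{jk}=-2$.
\end{itemize}
In affine coordinates $(s_1,s_2,s_3)$ along the three edges, the surface near the
vertex is therefore the boundary of $\{s_3\le0\}\cup\{s_1\ge0,\ s_2\ge0\}$. This is a
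Lipschitz graph in the direction $(-1,-1,1)$.
\end{proof}

\subsection{The Cahn--Hoffman field}

We define $\xi$ face by face, with values in the facet of $W$ that has the same
normal. On each face we use two of the $x_m$ as coordinates $(u,v)$, and we denote by
$(\alpha,\beta)$ the corresponding two coordinates of $\xi$. They determine $\xi$.

\begin{lemma}\label{l:field}
There is a field $\xi\in\partial\gamma(\nu)$, polynomial on each cell of a finite
polygonal subdivision of $\Sigma$, such that
\begin{itemize}
\item[(a)] $\partial_u\alpha+\partial_v\beta=2$ in each cell;
\item[(b)] the jump of $\xi$ across each side of a cell is parallel to that side.
\end{itemize}
\end{lemma}

\begin{proof}
Along an edge shared by two faces of $\Sigma$, (b) holds as soon as both traces of
$\xi$ lie in the edge of $W$ shared by the two corresponding facets, since that edge
is parallel to the given one. We shall arrange this on every edge. On the faces of
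$\partial W_l$ other than $T_l$ we take $\xi=X+t^l$.

\smallskip
\noindent\emph{The pentagons.} On $P_{ij}$ we have $\xi_j=0$ and
$(\alpha,\beta)=(\xi_k,\xi_l)$. The condition $\xi\in W$ is
\begin{equation}\label{eq:hexfacet}
0\le\alpha\le26,\qquad0\le\beta\le26,\qquad17\le\alpha+\beta\le43 .
\end{equation}
In the order \eqref{eq:pentagon}, the five sides are shared with
$P_{ik},T_l,P_{ji},T_k,P_{il}$. On them we therefore need, respectively,
\begin{equation}\label{eq:sides}
\alpha=0,\qquad\beta=26,\qquad\alpha+\beta=43,\qquad\alpha=26,\qquad\beta=0 .
\end{equation}
We cut the pentagon into triangles and let $(\alpha,\beta)$ be affine on each of them,
with the following values at the vertices.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l|c}
\text{type}&\text{vertices }(u,v)&\text{values }(\alpha,\beta)
&\partial_u\alpha,\ \partial_v\beta\\ \hline
\text{I}&(2,2),\,(2,0),\,(7,0)&(0,26),\,(0,26),\,(10,26)&2,\ 0\\
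&(2,2),\,(7,0),\,(0,7)&(\frac{130}7,\frac{130}7),\,(\frac{65}3,\frac{64}3),\,
(\frac{64}3,\frac{65}3)&1,\ 1\\
&(2,2),\,(0,7),\,(0,2)&(26,0),\,(26,10),\,(26,0)&0,\ 2\\ \hline
\text{II}&(-2,2),\,(-2,0),\,(-1,0)&(0,18),\,(0,26),\,(6,26)&6,\ -4\\
&(-2,2),\,(-1,0),\,(0,0)&(0,18),\,(6,26),\,(20,10)&14,\ -12\\
&(-1,0),\,(0,-1),\,(0,0)&(17,26),\,(26,17),\,(26,10)&9,\ -7\\
&(-2,2),\,(0,0),\,(0,2)&(18,0),\,(26,4),\,(26,0)&4,\ -2
\end{array}
\]
Conditions \eqref{eq:hexfacet}, \eqref{eq:sides} and (a) can be read from the table.
It remains to check (b) on the inner segments, and it suffices to do so at their
endpoints. In type I, the jumps at the ends of the segment from $(2,2)$ to $(7,0)$ are
$\frac{26}7(5,-2)$ and $\frac73(5,-2)$. The other segment is symmetric to this one. In
type II, there is no jump on the segment from $(-2,2)$ to $(-1,0)$. The jumps are
$(11,0)$ and $(6,0)$ on the segment from $(-1,0)$ to $(0,0)$, and they are $(18,-18)$
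and $(6,-6)$ on the segment from $(-2,2)$ to $(0,0)$.

\smallskip
\noindent\emph{The faces $T_l$.} We use the coordinates of \eqref{eq:hole}. Here
$\xi_l=26$, $(\alpha,\beta)=(\xi_i,\xi_j)$ and $\xi_k=17-\alpha-\beta$. The condition
$\xi\in W$ is
\begin{equation}\label{eq:trifacet}
\alpha\ge0,\qquad\beta\ge0,\qquad\alpha+\beta\le17 .
\end{equation}
On each side of $T_l$, inner or outer, one coordinate $x_m$ with $m\ne l$ is constant,
and on that side we need $\xi_m=0$. All these data are invariant under the reflection
that exchanges the indices $j$ and $k$. So we define $\xi$ on the half
$\{u+2v\le3\}$ of $T_l$ and extend it by this reflection. Condition (b) holds on the
mirror line provided that $\xi_j=\xi_k$ there, that is, $\alpha+2\beta=17$.

This half of $T_l$ is the polygon with consecutive vertices
\[
(-8,-3),\ (9,-3),\ (7,-2),\ (2,-2),\ (2,-1),\ (-1,2),\ (-8,\tfrac{11}2),
\]
and on its seven sides we need, in this order,
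\begin{equation}\label{eq:sevensides}
\begin{gathered}
\beta=0,\qquad\alpha+2\beta=17,\qquad\beta=0,\qquad\alpha=0,\\
\alpha+\beta=17,\qquad\alpha+2\beta=17,\qquad\alpha=0 .
\end{gathered}
\end{equation}
We cut it into five cells.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
\text{cell}&(\alpha,\beta)\\ \hline
-3\le v\le-2,\ \ 2\le u\le3-2v&(11+2u+4v,\ 0)\\
-3\le v\le-2,\ \ -8\le u\le2&\frac1{10}\big((u+8)(15+4v),\ (v+3)(11-2v)\big)\\
-2\le v\le-1,\ \ -8\le u\le2&(0,\ 2v+\frac{11}2)\\
\text{triangle }(-8,-1),\,(2,-1),\,(-1,2)&(u+\frac{23}2,\ v+\frac92)\\
\text{triangle }(-8,-1),\,(-1,2),\,(-8,\frac{11}2)&(u+8,\ v+3)
\end{array}
\]
Conditions \eqref{eq:trifacet}, \eqref{eq:sevensides} and (a) follow by substitution.
Across $u=2$ the component $\alpha=15+4v$ is continuous. Across $v=-2$ and $v=-1$ the
component $\beta$ is continuous, with values $\frac32$ and $\frac72$. The jump between
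the two triangles is $\frac12(7,3)$, which is parallel to their common side. This
proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crystal}]
By Lemma \ref{l:immersion}, $X$ is a Lipschitz immersion of a sphere. Let $\xi$ be
given by Lemma \ref{l:field}, and consider the $\R^3$-valued $1$-form
$\theta:=dX\times\xi$. On each face $\xi=\xi^0+\alpha X_u+\beta X_v$, where $\xi^0$,
$X_u$ and $X_v$ are constant vectors. By (a), in each cell
\[
d\theta=(X_v\times\xi_u-X_u\times\xi_v)\,du\wedge dv
=-2\,(X_u\times X_v)\,du\wedge dv .
\]
The left-hand side of \eqref{eq:main} is the integral over $\Sigma$ of
$d\varphi\wedge\theta$, where the vector values are paired by the scalar product. We
apply Stokes' theorem in each cell. By (b), the two traces of $\theta$ along any side
coincide, so the boundary terms cancel. What is left is
$-\int_\Sigma\varphi\cdot d\theta$, which is the right-hand side of \eqref{eq:main}
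with $H=1$.

Finally, $X(\Sigma)$ contains open pieces of the three parallel planes $\{x_1=-2\}$,
$\{x_1=0\}$ and $\{x_1=2\}$. So it is not the boundary of a convex body.
\end{proof}

\begin{remark}
In this example $Y=X-\xi$ is constant on seven facets of each $W_l$, and the four
constants are different. Thus the alternative of Proposition \ref{p:dichotomy} breaks
down: the surface can leave a copy of the crystal through a hole in one facet without
disturbing the other facets.
\end{remark}

\appendix

\section{Results quoted from analysis}

The first result is Alexandrov's theorem, in its form for the subdifferential; see
\cite{AA99}.

\begin{theorem}\label{a:alex}
Let $G:\R^2\to\R$ be convex. At almost every $\eta_0$ the function $G$ is
differentiable, and there is a symmetric matrix $D^2G(\eta_0)$ such that
\[
\sup_{q\in\partial G(\eta)}\big|q-\nabla G(\eta_0)-D^2G(\eta_0)(\eta-\eta_0)\big|
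=o(|\eta-\eta_0|)\qquad\text{as }\eta\to\eta_0 .
\]
\end{theorem}

For the next statement see \cite[Chapters 3 and 6]{EG15}. Part (ii) is the area
formula, applied to countably many Lipschitz maps which agree with $\sigma$ on sets
covering almost all of $D$.

\begin{theorem}\label{a:sobolev}
Let $D\subset\R^2$ be open and let $\sigma\in W^{1,2}_{\rm loc}(D,\R^2)$.
\begin{itemize}
\item[(i)] For almost every $x$, the maps $z\mapsto(\sigma(x+rz)-\sigma(x))/r$
converge to $z\mapsto D\sigma(x)z$ in $L^1$ of the unit disc as $r\to0$.
\item[(ii)] If $N\subset\R^2$ is a null set, then $\det D\sigma=0$ almost everywhere
in $\sigma^{-1}(N)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Iwaniec--\v Sver\'ak \cite{IS93}]\label{a:IS}
Let $D\subset\C$ be a disc and let $w\in W^{1,2}(D,\C)$. Suppose that
$\|Dw\|^2\le K\det Dw$ almost everywhere, where $1\le K\in L^1(D)$. Then $w$ has a
continuous representative, and $w=\Phi\circ h_0$, where $h_0$ is a homeomorphism of
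$D$ onto a planar domain and $\Phi$ is holomorphic.
\end{theorem}

The last statement can be found in \cite[Chapters 4 and 5]{HK14}.

\begin{theorem}\label{a:change}
Let $w:U\to U'$ be a homeomorphism of class $W^{1,2}_{\rm loc}$ between planar
domains. Then $\det Dw\ge0$ almost everywhere if $w$ preserves orientation, and
$\det Dw\le0$ almost everywhere if $w$ reverses it. Moreover,
\[
\int_U\zeta(w)\,|\det Dw|=\int_{U'}\zeta\qquad\text{for all }\zeta\in C_c(U').
\]
\end{theorem}

\begin{thebibliography}{DMMN18}

\bibitem[AA99]{AA99} G.~Alberti and L.~Ambrosio, \emph{A geometrical approach to
monotone functions in $\R^n$}, Math. Z. 230 (1999), 259--316.

\bibitem[Br84]{Br84} R.~L.~Bryant, \emph{A duality theorem for Willmore surfaces},
J. Differential Geom. 20 (1984), 23--53.

\bibitem[BS26]{BS26} A.~Bisterzo and S.~Sakaguchi, \emph{Rigidity for two-phase
overdetermined problems in $\Sph^n$}, arXiv:2609.15103, 2026.

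\bibitem[CM02]{CM02} C.~Carstensen and S.~M\"uller, \emph{Local stress regularity in
scalar nonconvex variational problems}, SIAM J. Math. Anal. 34 (2002), 495--509.

\bibitem[DMMN18]{DMMN18} M.~G.~Delgadino, F.~Maggi, C.~Mihaila and R.~Neumayer,
\emph{Bubbling with $L^2$-almost constant mean curvature and an Alexandrov-type
theorem for crystals}, Arch. Ration. Mech. Anal. 230 (2018), 1131--1177.

\bibitem[EG15]{EG15} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine
properties of functions}, revised edition, CRC Press, 2015.

\bibitem[EM19]{EM19} J.~M.~Espinar and L.~Mazet, \emph{Characterization of
$f$-extremal disks}, J. Differential Equations 266 (2019), 2052--2077.

\bibitem[GM20]{GM20} J.~A.~G\'alvez and P.~Mira, \emph{Uniqueness of immersed spheres
in three-manifolds}, J. Differential Geom. 116 (2020), 459--480.

\bibitem[GMT22]{GMT22} J.~A.~G\'alvez, P.~Mira and M.~P.~Tassi, \emph{A
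quasiconformal Hopf soap bubble theorem}, Calc. Var. Partial Differential Equations 61
(2022).

\bibitem[HK14]{HK14} S.~Hencl and P.~Koskela, \emph{Lectures on mappings of finite
distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem[HL09]{HL09} Y.~He and H.~Li, \emph{Anisotropic version of a theorem of
H.~Hopf}, Ann. Global Anal. Geom. 35 (2009), 243--247.

\bibitem[Ho83]{Ho83} H.~Hopf, \emph{Differential geometry in the large}, Lecture Notes
in Math. 1000, Springer, 1983.

\bibitem[I\v S93]{IS93} T.~Iwaniec and V.~\v Sver\'ak, \emph{On mappings with
integrable dilatation}, Proc. Amer. Math. Soc. 118 (1993), 181--188.

\bibitem[JK19]{JK19} Y.~Jikumaru and M.~Koiso, \emph{Non-uniqueness of closed embedded
non-smooth hypersurfaces with constant anisotropic mean curvature}, arXiv preprint,
2019.

\bibitem[Ko19]{Ko19} M.~Koiso, \emph{Uniqueness of stable closed non-smooth
hypersurfaces with constant anisotropic mean curvature}, arXiv preprint, 2019.

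\bibitem[KP10]{KP10} M.~Koiso and B.~Palmer, \emph{Anisotropic umbilic points and
Hopf's theorem for surfaces with constant anisotropic mean curvature}, Indiana Univ.
Math. J. 59 (2010), 79--90.

\bibitem[LX26]{LX26} C.~Lu and C.~Xia, \emph{Hopf--Nitsche-type theorem for
anisotropic capillary disks in a half 3-space}, arXiv:2609.29289, 2026.

\bibitem[MM01]{MM01} Y.~Martinez-Maure, \emph{Contre-exemple \`a une caract\'erisation
conjectur\'ee de la sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. 332 (2001),
41--44.

\bibitem[Mo05]{Mo05} F.~Morgan, \emph{Planar Wulff shape is unique equilibrium}, Proc.
Amer. Math. Soc. 133 (2005), 809--813.

\bibitem[Pa12]{Pa12} B.~Palmer, \emph{Stable closed equilibria for anisotropic surface
energies: surfaces with edges}, J. Geom. Mech. 4 (2012), 89--97.

\end{thebibliography}

\end{document}
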